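\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rob}{\mathrm{rob}}

\title{Optimal Confidence Widths for Change-Point Detection with Training Sequences:\\ A Short Proof and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the offline change-point problem of He, Zhang and Tan, in which the two distributions are known only through training sequences, erasures are allowed, and the undetected error probability must be at most $\exp(-\lambda n^{1-t})$. Their main theorem gives formulas for the optimal confidence width in the large ($t=0$) and moderate ($0<t<1/2$) deviations regimes. We show that this theorem is false as stated: its achievability half holds, but its converse fails in both regimes. One short argument then gives two exact results, each with a strong converse and each valid for all $t\in[0,1)$. First, the published formulas are the optimal widths when the error guarantee must survive a reordering of the samples on each side of the change. Second, we find the optimal widths for the original problem. In the moderate deviations regime they have order $n^{1-t}$ rather than $n^{1-t/2}$, and they depend on relative entropies rather than chi-square distances.
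\end{abstract}

\begin{IEEEkeywords}
Change-point detection, Confidence width, Method of types, Profile likelihood, Strong converse
\end{IEEEkeywords}

\section{Introduction and Motivation}
In offline change-point detection (CPD), one observes $n$ independent samples whose distribution switches from $P_1$ to $P_2$ at an unknown time, and one wishes to locate that time. He, Zhang and Tan~\cite{HZT} posed an information-theoretic version of the problem. The distributions are unknown, but a training sequence of length about $rn$ is available from each. The estimator may decline to answer. The probability that it answers and misses the change by more than a \emph{confidence width} $\Delta$ must be at most $\exp(-\lambda n^{1-t})$, whatever the distributions are. How small can $\Delta$ be?

The answer stated in \cite[Theorem~1]{HZT} is derived there from thirteen auxiliary lemmas and corollaries, a splicing of the training and test sequences, the localization of several random optimizers, and the Berry--Esseen theorem. Our aim is a short proof. No proof of the statement as printed can exist, because its converse half is false; Section~\ref{sec:main} gives a one-paragraph counterexample. We therefore prove the half that is true, identify an error criterion under which both halves are true, and solve the original problem.

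\subsection{Main Contributions}
Firstly, we prove both formulas of \cite[Theorem~1]{HZT}, with strong converses, for estimators whose error guarantee is robust to reordering. A robust estimator also meets the original requirements. Hence the achievability half of that theorem follows at full strength, and for $t\in[0,1)$ in place of $t\in[0,1/2)$.

Secondly, we determine the optimal widths under the original criterion, again with strong converses. They are strictly smaller than the published values, except when both equal the trivial width $n/2$.

Finally, the two results have a common proof with two steps. A counting argument shows that the best one can do, up to $O(\log n)$ in the threshold, is to cover a sublevel set of an explicit statistic (Lemma~\ref{lem:finite}). We then evaluate that statistic on a single typical set (Lemma~\ref{lem:limits}). The proof needs no splicing, no localization of optimizers and no central limit theorem, and it uses no result of~\cite{HZT}.

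\subsection{Related Works}
We are not aware of an earlier correction or a second proof of \cite[Theorem~1]{HZT}. Our tools are classical, and their sources fall into three groups.

\paragraph{Known distributions}
Likelihood inference for a change-point goes back to Hinkley~\cite{Hinkley}, and Siegmund~\cite{Siegmund} studied likelihood ratio confidence sets. Puhalskii and Spokoiny~\cite{PS} developed minimax estimation under large deviations criteria. For CPD without erasures, Yadav et al.~\cite{Yadav} bounded the logarithm of the inverse minimax error probability above and below by affine functions of $\Delta$. This agrees with the order $n^{1-t}$ found here.

\paragraph{Unknown distributions}
Worsley~\cite{Worsley} constructed likelihood ratio confidence sets in exponential families. Cunen, Hermansen and Hjort~\cite{CHH} examined two strategies, namely testing homogeneity on each side of a candidate and profiling the likelihood. Our two statistics are of these two kinds. Hore and Ramdas obtained distribution-free confidence sets from likelihood ratio scores~\cite{HR1} and from tests on windows~\cite{HR2}, and in~\cite{HR2} they found the optimal order of the width at a fixed confidence level. Our tail bound for the profile likelihood combines Shtarkov's sum of maximized likelihoods~\cite{Shtarkov} with Markov's inequality, in the manner of universal inference~\cite{WRB}; see also the e-confidence regions of Vovk~\cite{Vovk}. Our counterexample uses a moving sum statistic, as in~\cite{EK}.

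\paragraph{Information-theoretic limits for classification}
Optimality proofs for universal tests by counting types are due to Hoeffding~\cite{Hoeffding65} and, with training sequences, to Gutman~\cite{Gutman}. The robust case of Lemma~\ref{lem:finite} is their argument. The problem formulation, the use of Gutman's statistic for CPD, and the rule of answering only when all distant candidates are rejected come from~\cite{HZT}.

\section{Problem Formulation}
Let $\calX$ be a finite alphabet. As in~\cite{HZT}, $P_1\neq P_2$ are distributions on $\calX$ with full support. Logarithms are natural and $[n]:=\{1,\dots,n\}$. Fix $r,\lambda>0$, $\epsilon\in[0,1)$ and $t\in[0,1)$, and put
\[
N:=\lceil rn\rceil,\qquad m:=n+2N,\qquad \tau:=\lambda n^{1-t},\qquad K:=(m+1)^{4|\calX|}.
\]
Thus $\log K=O(\log n)=o(\tau)$. We place the test sequence $X^n$ between the two training sequences and write
\[
Z=(Z_{1-N},\dots,Z_{n+N}):=(Y_1^N,X^n,Y_2^N).
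\]
For a realization $z$, let $\nu_{a,b}\in\mathbb{Z}^{\calX}$ be the vector of symbol counts of $z_{a+1},\dots,z_b$.

For $j\in[n]$, let $\calM_j$ be the set of laws under which the $Z_i$ are independent, with one arbitrary distribution for all $i\le j$ and one arbitrary distribution for all $i>j$. The true law $\bbP_C\in\calM_C$ has change-point $C$ and distributions $(P_1,P_2)$.

An \emph{estimator} is a map $\gamma:\calX^m\to[n]\cup\{\rme\}$. For a width $\Delta\ge0$, its erasure and undetected error events are\footnote{In \cite{HZT} integer constraints are ignored and $\Delta<n/2$. The value $1/2$ in the theorem there stands for a constant estimator, which for even $n$ needs $\Delta=n/2$. We allow every $\Delta\ge0$; this matters only in that trivial case.}
\[
\calE_\rme:=\{z:\gamma(z)=\rme\},\qquad \calE_j:=\{z:\gamma(z)\ne\rme,\ |\gamma(z)-j|>\Delta\}.
\]
Let $\calT_j(z)$ be the set of sequences obtained from $z$ by permuting the symbols within each of the four blocks $y_1^N$, $x^j$, $x_{j+1}^n$, $y_2^N$. Put $\bar\calE_j:=\bigcup_{z\in\calE_j}\calT_j(z)$.

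\begin{definition}[Valid and Robust Estimators]
An estimator with width $\Delta$ is \emph{valid} if
\begin{equation}\label{eq:valid}
\bbQ\{\calE_j\}\le e^{-\tau}\quad\text{for all } j\in[n],\ \bbQ\in\calM_j,
\end{equation}
and \emph{robust} if
\begin{equation}\label{eq:robust}
\bbQ\{\bar\calE_j\}\le e^{-\tau}\quad\text{for all } j\in[n],\ \bbQ\in\calM_j.
\end{equation}
\end{definition}

Condition \eqref{eq:valid} is the error criterion of~\cite{HZT}. Condition \eqref{eq:robust} is stronger. It asks for the same guarantee when an adversary, who sees the data and knows the change-point, may reorder each block.

\begin{definition}[Optimal Normalized Confidence Widths]
Consider all sequences of valid estimators, with widths $\Delta_n$, such that $\limsup_n\max_{C\in[n]}\bbP_C\{\calE_\rme\}\le\epsilon$. With infima taken over these sequences, let
\[
\bar\Delta_t^*:=\inf\,\limsup_{n\to\infty}\frac{\Delta_n}{n^{1-t/2}},\qquad
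\hat\Delta_t^*:=\inf\,\limsup_{n\to\infty}\frac{\Delta_n}{n^{1-t}}.
\]
Define $\bar\Delta_t^{\rob}$ in the same way as $\bar\Delta_t^*$, with robust estimators in place of valid ones.
\end{definition}

The quantity studied in~\cite{HZT} is $\bar\Delta_t^*=\bar\Delta_t^*(r,\lambda,\epsilon)$.

We write $D$ for relative entropy and $\chi_2(P\|Q):=\sum_x(P(x)-Q(x))^2/Q(x)$. For $\mu,\mu'\in[0,\infty)^{\calX}$, with $|\mu|:=\sum_x\mu(x)$, let
\[
h(\mu):=\sum_{x:\mu(x)>0}\mu(x)\log\frac{|\mu|}{\mu(x)},\qquad g(\mu,\mu'):=h(\mu+\mu')-h(\mu)-h(\mu').
\]
Both functions are continuous and homogeneous of degree one. For distributions $P,Q$ and weights $a,b\ge0$ with $a+b>0$,
\begin{equation}\label{eq:g}
g(aP,bQ)=\min_R\big\{aD(P\|R)+bD(Q\|R)\big\},\quad\text{attained at } R^*=\frac{aP+bQ}{a+b}.
\end{equation}
Indeed, the expression in braces equals $g(aP,bQ)+(a+b)D(R^*\|R)$. In particular $g\ge0$, and $g$ vanishes exactly on pairs of proportional vectors. In the notation of~\cite{HZT}, $g(aP,bQ)=b\,\mathrm{GJS}(P,Q,a/b)$.

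For a true location $\alpha\in[0,1]$ and a candidate location $\beta\in[0,1]$, define
\begin{align}
F(\alpha,\beta)&:=\begin{cases}
g\big((\alpha-\beta)P_1,\ (1-\alpha+r)P_2\big),&\beta\le\alpha,\\
g\big((r+\alpha)P_1,\ (\beta-\alpha)P_2\big),&\beta\ge\alpha,
\end{cases}\label{eq:F}\\
G(\alpha,\beta)&:=\begin{cases}
g\big((\alpha-\beta)P_1+(1-\alpha)P_2,\ rP_2\big),&\beta\le\alpha,\\
g\big(rP_1,\ \alpha P_1+(\beta-\alpha)P_2\big),&\beta\ge\alpha.
\end{cases}\label{eq:G}
\end{align}
Both are continuous and vanish exactly when $\alpha=\beta$. The two branches of $G$ are the functions $rG_1$ and $rG_2$ of~\cite{HZT}.\footnote{Where $G_1$ and $G_2$ are first displayed in~\cite{HZT}, the two ranges of $\beta$ are interchanged and $\beta-\alpha$ is misprinted as $\alpha-\beta$ in $G_2$. We follow the form used in the proofs there.} For $E\in\{F,G\}$ and $\delta\in[0,1/2]$, let
\begin{align}
E_{\min}(\delta)&:=\min_{\alpha\in[0,1]}\ \min_{\beta\in[0,1-2\delta]}\ \max\{E(\alpha,\beta),E(\alpha,\beta+2\delta)\},\label{eq:Emin}\\
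E_{\min}^{-1}(\lambda)&:=\max\{\delta\in[0,1/2]:E_{\min}(\delta)\le\lambda\}.\nonumber
\end{align}

\begin{lemma}\label{lem:shape}
(a) $F_{\min}$ and $G_{\min}$ are continuous, strictly increasing, and zero at $0$.
(b) $G_{\min}$ coincides with the function of the same name in~\cite{HZT}.
(c) $F_{\min}(\delta)>G_{\min}(\delta)$ for all $\delta\in(0,1/2]$.
\end{lemma}

Appendix~\ref{app:shape} proves this lemma. By (a), $E_{\min}^{-1}(\lambda)$ is the usual inverse for $\lambda<E_{\min}(1/2)$ and equals $1/2$ otherwise. Parts (b) and (c) serve only to compare our results with~\cite{HZT}.

\section{Main Results}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $r,\lambda>0$ and $\epsilon\in[0,1)$. In the large deviations regime,
\begin{equation}\label{eq:LD}
\bar\Delta_0^{\rob}=G_{\min}^{-1}(\lambda)\qquad\text{and}\qquad\bar\Delta_0^*=F_{\min}^{-1}(\lambda).
\end{equation}
In the moderate deviations regime, for every $t\in(0,1)$,
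\begin{align}
\bar\Delta_t^{\rob}&=\max_{\alpha\in[0,1]}\frac{\sqrt\lambda\,\big(\sqrt{\alpha(\alpha+r)\chi_2(P_1\|P_2)}+\sqrt{(1-\alpha)(1-\alpha+r)\chi_2(P_2\|P_1)}\,\big)}{\sqrt{2r\chi_2(P_1\|P_2)\chi_2(P_2\|P_1)}},\label{eq:MDrob}\\
\hat\Delta_t^*&=\frac\lambda2\left(\frac1{D(P_1\|P_2)}+\frac1{D(P_2\|P_1)}\right).\label{eq:MD}
\end{align}
\end{theorem}

Section~\ref{sec:proof} contains the proof. The assertion of \cite[Theorem~1]{HZT} is that $\bar\Delta_0^*=G_{\min}^{-1}(\lambda)$ and that $\bar\Delta_t^*$ equals the right-hand side of \eqref{eq:MDrob} for $t\in(0,1/2)$. We can now say exactly how much of it holds.

\begin{corollary}\label{cor:status}
Both formulas of \cite[Theorem~1]{HZT} are upper bounds on $\bar\Delta_t^*$. For $t>0$ the bound is always strict, since $\bar\Delta_t^*=0$. For $t=0$ it is strict if and only if $\lambda<F_{\min}(1/2)$, a range that includes every $\lambda\le G_{\min}(1/2)$.
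\end{corollary}
\begin{proof}
Robust estimators are valid, so $\bar\Delta_t^*\le\bar\Delta_t^{\rob}$. For $t>0$, the finiteness of \eqref{eq:MD} gives $\bar\Delta_t^*=0$, while \eqref{eq:MDrob} is positive. Let $t=0$ and $\delta=F_{\min}^{-1}(\lambda)$. If $\lambda<F_{\min}(1/2)$, then $0<\delta<1/2$ and $G_{\min}(\delta)<\lambda$ by Lemma~\ref{lem:shape}, so $G_{\min}^{-1}(\lambda)>\delta$. Otherwise both inverses equal $1/2$.
\end{proof}

We add four comments. First, we describe the optimal estimators. Let $\ell_j(z):=\max_{\bbQ\in\calM_j}\bbQ(z)$ be the profile likelihood, and define
\begin{equation}\label{eq:stats}
L_j^F:=\log\frac{\max_{k\in[n]}\ell_k}{\ell_j},\qquad
L_j^G:=g(\nu_{-N,0},\nu_{0,j})+g(\nu_{j,n},\nu_{n,n+N}).
\end{equation}
The second is the Gutman-type statistic of~\cite{HZT}, multiplied by $n$ and with the splicing parameter $\rho$ set to zero. For $E\in\{F,G\}$, let
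\begin{equation}\label{eq:est}
\gamma^E(z):=\begin{cases}
\text{the least } i\in[n]\text{ such that } L_j^E(z)>\tau+\log K\text{ for all } j\in[n]\text{ with }|j-i|>\Delta,\\
\rme,\quad\text{if there is no such } i.
\end{cases}
\end{equation}
Given $\Delta$ and $\tau$, neither estimator depends on $(P_1,P_2)$. We shall see that $\gamma^F$ is asymptotically optimal among valid estimators and $\gamma^G$ among robust ones.

Second, the failure of \cite[Theorem~1]{HZT} can be checked without the rest of this paper. Let $t>0$, $\Delta=\lceil n^{1-3t/4}\rceil$ and $\eta=1/\log n$, with $n$ so large that $\Delta\le N$. Output the least $i\in[n]$ such that
\[
\|\nu_{i-\Delta,i}-\nu_{i,i+\Delta}\|_\infty>\eta\Delta,
\]
and erase if there is none. Under any $\bbQ\in\calM_j$, if $|i-j|>\Delta$ then both windows lie on the same side of $j$. Hoeffding's inequality \eqref{eq:hoeffding} and a union bound therefore give $\bbQ\{\calE_j\}\le2n|\calX|e^{-\eta^2\Delta}$, which is below $e^{-\tau}$ for large $n$. Under $\bbP_C$, the vector $(\nu_{C-\Delta,C}-\nu_{C,C+\Delta})/\Delta$ has a law that does not depend on $C$, and it converges in probability to $P_1-P_2\ne0$. So the erasure probability vanishes uniformly in $C$. As $\Delta=o(n^{1-t/2})$, we get $\bar\Delta_t^*=0$.

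Third, the gap in~\cite{HZT} lies in the proof of its Lemma~12, in the last appendix. Its Lemma~11 builds a \emph{different} type-based estimator for each candidate $j$. In the proof of Lemma~12, the sets $\Omega_k^\rho$ are the decision regions of the estimator built for $C$, and the inclusion $\bigcup_{k\notin[C\pm\Delta]}\Omega_k^\rho\subset\tilde\Lambda_C^\rho$ is shown for that $C$. It is then applied with every $j$ in place of $C$ but with the same regions. This amounts to assuming that a candidate $j$ can be excluded only on the evidence of the four block types at $j$. In Gutman's problem one tuple of types is sufficient for all hypotheses, so nothing is lost. Here the order of the symbols within a block is also evidence against $j$. Criterion \eqref{eq:robust} prevents an estimator from relying on that evidence, which is why it restores the published formulas.

Finally, the discarded evidence is the dominant part near the change. For $0<\alpha<1$, the function $F(\alpha,\beta)$ grows linearly in $|\alpha-\beta|$ near $\beta=\alpha$, whereas $G(\alpha,\beta)$ grows quadratically. This accounts for the two scales $n^{1-t}$ and $n^{1-t/2}$.\footnote{The introduction of~\cite{HZT} mentions the order $n^{1-t}$, but its definitions, theorem and proofs use $n^{1-t/2}$. Changing the normalization does not repair the theorem, because \eqref{eq:MD} is proportional to $\lambda$ and \eqref{eq:MDrob} to $\sqrt\lambda$.} Note also that \eqref{eq:MD} does not involve $r$. In the moderate deviations regime, lengthening the training sequences by a constant factor brings no first-order gain.

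\section{Conclusion and Future Works}
The formulas of~\cite{HZT} are achievable, and they are optimal among estimators that are robust to reordering. Under the original criterion the profile likelihood does better, and its widths are optimal. Two questions remain.
\begin{enumerate}
\item The two bounds in Lemma~\ref{lem:finite} differ by $O(\log n)$ in the threshold. They may therefore be sharp enough to give second-order terms, and with them the dependence on $\epsilon$.
\item Our counting relies on a finite alphabet. It would be useful to know for which larger families \eqref{eq:MD} persists.
\end{enumerate}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Preliminaries for the Proofs}

\paragraph{Notation}
We treat the two criteria together. Fix $E\in\{F,G\}$ and write $L_j$ for $L_j^E$. The word \emph{admissible} means valid if $E=F$ and robust if $E=G$. For $t>0$ we use the scale $w_n:=n^{1-t/p}$ and two continuous functions $u,v$ on $[0,1]$, where
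\begin{align*}
E=F:&\quad p=1,\quad u(\alpha)=\frac{\lambda}{D(P_1\|P_2)},\quad v(\alpha)=\frac{\lambda}{D(P_2\|P_1)};\\
E=G:&\quad p=2,\quad u(\alpha)=\sqrt{\frac{2\lambda(1-\alpha)(1-\alpha+r)}{r\chi_2(P_1\|P_2)}},\quad v(\alpha)=\sqrt{\frac{2\lambda\alpha(\alpha+r)}{r\chi_2(P_2\|P_1)}}.
\end{align*}
The number $\delta^*:=\frac12\max_\alpha\big(u(\alpha)+v(\alpha)\big)$ is the right-hand side of \eqref{eq:MDrob} if $E=G$, and of \eqref{eq:MD} if $E=F$.

\paragraph{Standard tools}
We use the following facts about types~\cite[Ch.~2]{CK}. Strings of length $l$ have at most $(l+1)^{|\calX|}$ different count vectors. The number of strings with count vector $\nu$ lies between $(l+1)^{-|\calX|}e^{h(\nu)}$ and $e^{h(\nu)}$. The largest probability that an i.i.d.\ source gives to such a string is $e^{-h(\nu)}$, attained by the distribution $\nu/l$.

We also use the inequalities $\frac12\|P-Q\|_1^2\le D(P\|Q)\le\chi_2(P\|Q)$. The first is Pinsker's, and the second follows from $\log y\le y-1$. Lastly, if $S$ is a sum of $l$ independent variables, each confined to an interval of length one, then Hoeffding's inequality~\cite{Hoeffding63} states that
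\begin{equation}\label{eq:hoeffding}
\Pr\{|S-\mathbb{E}S|>s\}\le2e^{-2s^2/l}\qquad(s>0).
\end{equation}

\paragraph{Finite-length bounds}
Let $\calW(s,\Delta)$ be the event that two candidates, too far apart to be covered by one answer, both have statistic at most $s$:
\[
\calW(s,\Delta):=\{z:\ L_j(z)\le s\text{ and }L_{j'}(z)\le s\text{ for some } j,j'\in[n]\text{ with } j'-j>2\Delta\}.
\]

\begin{lemma}\label{lem:finite}
The following hold for every $n$.
\begin{enumerate}
\item[(a)] $\bbQ\{L_j>s\}\le Ke^{-s}$ for all $s$, all $j\in[n]$ and all $\bbQ\in\calM_j$.
\item[(b)] For every integer $\Delta\ge0$, the estimator $\gamma^E$ is admissible and erases only on $\calW(\tau+\log K,\Delta)$.
\item[(c)] Every admissible estimator with width $\Delta$ satisfies, for all $C\in[n]$,
\[
\bbP_C\{\calE_\rme\}\ge\bbP_C\{\calW(\tau-2\log K,\Delta)\}-1/K.
\]
\end{enumerate}
\end{lemma}
Appendix~\ref{app:finite} proves this lemma.

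\paragraph{The statistics on typical sequences}
Let $\calB_C$ be the set of $z$ such that $L_C^F(z)\le2\log K$ and
\begin{equation}\label{eq:typical}
\|\nu_{a,b}-\mathbb{E}_C\,\nu_{a,b}\|_\infty\le\sqrt{2(b-a)\log m}\qquad\text{for all } -N\le a<b\le n+N,
\end{equation}
where $\mathbb{E}_C$ is expectation under $\bbP_C$. There are at most $m^2$ pairs $(a,b)$. Lemma~\ref{lem:finite}(a) for $L^F$ and inequality \eqref{eq:hoeffding} therefore give
\begin{equation}\label{eq:probB}
\min_{C\in[n]}\bbP_C\{\calB_C\}\ge1-1/K-2|\calX|/m^2\longrightarrow1.
\end{equation}

\begin{lemma}\label{lem:limits}
Let $n\to\infty$ along any subsequence. Let $C,j\in[n]$ and $z\in\calB_C$ depend on $n$, with $C/n\to\alpha$ and $j/n\to\beta$.
\begin{enumerate}
\item[(a)] $L_j(z)/n\to E(\alpha,\beta)$.
\item[(b)] Let $t\in(0,1)$ and $\xi\in(0,\infty]$. If $(C-j)/w_n\to\xi$, then $L_j(z)/\tau\to(\xi/u(\alpha))^p$. If $(j-C)/w_n\to\xi$, then $L_j(z)/\tau\to(\xi/v(\alpha))^p$. Here $\xi/0:=\infty$.
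\end{enumerate}
\end{lemma}
Appendix~\ref{app:limits} proves this lemma. Since $z$ is arbitrary, the limits are uniform over $z\in\calB_C$.

\subsection{Achievability Proof of \eqref{eq:LD}}\label{sec:achLD}
Here $\tau=\lambda n$. With $\Delta_n=\lceil n/2\rceil$ the estimator $\gamma^E$ never erases, so $1/2$ is achievable. It remains to show that every $\delta$ with $E_{\min}^{-1}(\lambda)<\delta<1/2$ is achievable. We use $\gamma^E$ with $\Delta_n=\lceil\delta n\rceil$. By Lemma~\ref{lem:finite}(b) and \eqref{eq:probB}, it suffices to show that, for large $n$, no $\calB_C$ meets $\calW(\tau+\log K,\Delta_n)$.

Suppose otherwise. Then for infinitely many $n$ there are $C,j,j'\in[n]$ and $z\in\calB_C$ with
\begin{equation}\label{eq:bad}
j'-j>2\Delta_n,\qquad \max\{L_j(z),L_{j'}(z)\}\le\tau+\log K=(1+o(1))\tau.
\end{equation}
Pass to a subsequence on which $(C,j,j')/n\to(\alpha,\beta,\beta')$. Then $\beta'-\beta\ge2\delta$, and Lemma~\ref{lem:limits}(a) gives $\max\{E(\alpha,\beta),E(\alpha,\beta')\}\le\lambda$. Hence $E_{\min}((\beta'-\beta)/2)\le\lambda$, which contradicts $\delta>E_{\min}^{-1}(\lambda)$.

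\subsection{Converse Proof of \eqref{eq:LD}}
Take admissible estimators with $\limsup_n\Delta_n/n<\delta<E_{\min}^{-1}(\lambda)$. By Lemma~\ref{lem:shape}(a), $E_{\min}(\delta)<\lambda$. Let $(\alpha,\beta)$ attain the minimum in \eqref{eq:Emin}, and choose $C,j,j'\in[n]$ with $(C,j,j')/n\to(\alpha,\beta,\beta+2\delta)$. For large $n$ we have $j'-j>2\Delta_n$, and Lemma~\ref{lem:limits}(a) shows that $L_j,L_{j'}\le\tau-2\log K$ on $\calB_C$. Thus
\begin{equation}\label{eq:incl}
\calB_C\subset\calW(\tau-2\log K,\Delta_n).
\end{equation}
By Lemma~\ref{lem:finite}(c) and \eqref{eq:probB}, $\bbP_C\{\calE_\rme\}\to1$. So the erasure constraint fails for every $\epsilon<1$.

\subsection{Achievability Proof of \eqref{eq:MDrob} and \eqref{eq:MD}}
Let $\delta>\delta^*$ and use $\gamma^E$ with $\Delta_n=\lceil\delta w_n\rceil$. As in Section~\ref{sec:achLD}, it suffices to rule out \eqref{eq:bad} for large $n$. If it holds infinitely often, pass to a subsequence on which $(C,j,j')/n\to(\alpha,\beta,\beta')$ and
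\[
(C-j)/w_n\to\xi,\qquad(j'-C)/w_n\to\xi',\qquad\xi,\xi'\in[-\infty,\infty].
\]
Then $\xi\le u(\alpha)$. This is trivial if $\xi\le0$, and otherwise it follows from \eqref{eq:bad} and Lemma~\ref{lem:limits}(b). Likewise $\xi'\le v(\alpha)$. Hence $2\delta\le\xi+\xi'\le2\delta^*$, a contradiction.

\subsection{Converse Proof of \eqref{eq:MDrob} and \eqref{eq:MD}}
Take admissible estimators with $\limsup_n\Delta_n/w_n<\delta^*$. By continuity, there are $\alpha,\theta\in(0,1)$ with $\limsup_n2\Delta_n/w_n<\theta(u(\alpha)+v(\alpha))$. Put
\[
C=\lceil\alpha n\rceil,\qquad j=C-\lceil\theta u(\alpha)w_n\rceil,\qquad j'=C+\lceil\theta v(\alpha)w_n\rceil.
\]
For large $n$ these points lie in $[n]$ and $j'-j>2\Delta_n$. By Lemma~\ref{lem:limits}(b), both $L_j/\tau$ and $L_{j'}/\tau$ tend to $\theta^p<1$, uniformly on $\calB_C$. So \eqref{eq:incl} holds for large $n$, and again $\bbP_C\{\calE_\rme\}\to1$. This proves Theorem~\ref{thm:main}.\hfill$\square$

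\appendix

\subsection{Proof of Lemma \ref{lem:shape}}\label{app:shape}
We first record two monotonicity properties, each valid on both sides of the diagonal $\alpha=\beta$.
\begin{enumerate}
\item[(i)] For fixed $\alpha$, both $F$ and $G$ increase strictly as $\beta$ moves away from $\alpha$.
\item[(ii)] For fixed $\beta$, $G$ increases strictly as $\alpha$ moves away from $\beta$.
\end{enumerate}
By symmetry it suffices to consider $\beta<\alpha$. If $P\ne Q$ and $b>0$, then $g(aP,bQ)$ is strictly increasing in $a$. Indeed, the minimizer $R^*$ in \eqref{eq:g} differs from $P$, so lowering $a$ with $R^*$ held fixed strictly lowers the objective. This gives (i) for $F$. Next,
\[
G(\alpha,\beta)=g\big(a(\theta P_1+(1-\theta)P_2),\,rP_2\big),\qquad a=1-\beta,\quad\theta=1-\frac{1-\alpha}{1-\beta}>0.
\]
For fixed $a>0$ this expression is convex in $\theta\in[0,1]$, by \eqref{eq:g} and the joint convexity of $D$. It is nonnegative and vanishes only at $\theta=0$, so it is strictly increasing in $\theta$. Lowering $\beta$ raises $a$ and does not lower $\theta$. Raising $\alpha$ raises $\theta$ and fixes $a$. This gives (i) and (ii) for $G$.

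(a) Taking $\alpha=\beta$ shows that $E_{\min}(0)=0$. After the substitution $\beta=s(1-2\delta)$, formula \eqref{eq:Emin} is the minimum of a jointly continuous function over $(\alpha,s)\in[0,1]^2$, so $E_{\min}$ is continuous. Let $(\alpha,\beta)$ attain $E_{\min}(\delta)$, where $\delta>0$. By (i), $E(\alpha,\cdot)<E_{\min}(\delta)$ on the open interval $(\beta,\beta+2\delta)$. This interval contains closed intervals of every smaller length, so $E_{\min}(\delta')<E_{\min}(\delta)$ for $\delta'<\delta$.

(b) Both functions vanish at $0$, so fix $\delta>0$. For $\beta\in[0,1-2\delta]$ and $\alpha\in[\beta,\beta+2\delta]$, let
\[
\phi(\alpha,\beta):=G(\alpha,\beta)-G(\alpha,\beta+2\delta).
\]
By (ii), $\phi$ increases strictly in $\alpha$ from a negative to a positive value, so it has a unique zero $\alpha=\psi(\beta)\in(\beta,\beta+2\delta)$. The function $\psi$ is continuous because its graph is compact. It is strictly increasing because, by (i), $\phi$ decreases strictly in $\beta$.

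By (ii), moving $\alpha$ to the right of $\psi(\beta)$ raises $G(\alpha,\beta)$, and moving it to the left raises $G(\alpha,\beta+2\delta)$. So $\psi(\beta)$ is the unique minimizer over $\alpha\in[0,1]$ of the maximum in \eqref{eq:Emin}, and $G_{\min}(\delta)=\min_\beta G(\psi(\beta),\beta)$.

In~\cite{HZT}, the numbers $\Delta_{\mathrm L}$, $\Delta_{\mathrm R}$ and $\iota(\alpha)$ are defined by
\[
\phi(\Delta_{\mathrm L},0)=\phi(1-\Delta_{\mathrm R},1-2\delta)=\phi(\alpha,\iota(\alpha)-\delta)=0,
\]
and $G_{\min}(\delta)$ is the minimum of $G(\alpha,\iota(\alpha)-\delta)$ over $\alpha\in[\Delta_{\mathrm L},1-\Delta_{\mathrm R}]$. This interval is the range of $\psi$, and $\iota(\alpha)-\delta=\psi^{-1}(\alpha)$. The two definitions therefore agree.

(c) Expanding $g$ in terms of $h$ gives
\[
F(\alpha,\beta)-G(\alpha,\beta)=\begin{cases}
g\big((\alpha-\beta)P_1,(1-\alpha)P_2\big),&\beta\le\alpha,\\
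g\big(\alpha P_1,(\beta-\alpha)P_2\big),&\beta\ge\alpha.
\end{cases}
\]
So $F\ge G$, with strict inequality when $0<\alpha<1$ and $\beta\ne\alpha$. Let $(\alpha,\beta)$ attain $F_{\min}(\delta)$. Then
\[
F_{\min}(\delta)\ge\max\{G(\alpha,\beta),G(\alpha,\beta+2\delta)\}\ge G_{\min}(\delta).
\]
If $\alpha=\psi(\beta)$, then $\beta<\alpha<\beta+2\delta$ and the first inequality is strict. Otherwise the second is strict.\hfill$\square$

\subsection{Proof of Lemma \ref{lem:finite}}\label{app:finite}
The facts about types give
\begin{equation}\label{eq:ell}
\ell_j(z)=\exp\{-h(\nu_{-N,j})-h(\nu_{j,n+N})\}.
\end{equation}
The maximizing law is determined by these two count vectors, so it is one of at most $(m+1)^{2|\calX|}\le K/n$ members of $\calM_j$. Grouping sequences by their maximizer, we get for every set $\calA$
\begin{equation}\label{eq:shtarkov}
\sum_{z\in\calA}\ell_j(z)\le\frac Kn\max_{\bbQ\in\calM_j}\bbQ\{\calA\}.
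\end{equation}
The classes $\calT_j(z)$ partition $\calX^m$ into at most $K$ sets. On each of them, $L_j^G$ and every $\bbQ\in\calM_j$ are constant. Hence $\max_{\bbQ\in\calM_j}\bbQ\{\calT_j(z)\}=|\calT_j(z)|\,\ell_j(z)$. Counting the strings in each of the four blocks and using \eqref{eq:ell}, we obtain
\begin{equation}\label{eq:class}
K^{-1}e^{-L_j^G(z)}\le\max_{\bbQ\in\calM_j}\bbQ\{\calT_j(z)\}\le e^{-L_j^G(z)}.
\end{equation}

(a) If $L_j^F(z)>s$, then $\bbQ(z)\le\ell_j(z)\le e^{-s}\sum_{k\in[n]}\ell_k(z)$. Summing over such $z$ and applying \eqref{eq:shtarkov} to each $k$ gives the claim for $F$. The event $\{L_j^G>s\}$ is a union of at most $K$ classes, each of probability at most $e^{-s}$ by \eqref{eq:class}. This gives the claim for $G$.

(b) By \eqref{eq:est}, $\calE_j\subset\{L_j>\tau+\log K\}$. If $E=G$, the latter event is a union of classes, so it also contains $\bar\calE_j$. Admissibility now follows from (a). Outside $\calW(\tau+\log K,\Delta)$, the set $\{j:L_j\le\tau+\log K\}$ is empty or has diameter at most $2\Delta$. In the first case any $i$ qualifies in \eqref{eq:est}. In the second, the midpoint of its extreme elements, rounded down, qualifies because $\Delta$ is an integer.

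(c) Put $s=\tau-2\log K$ and $\calA_j:=\calE_j\cap\{L_j\le s\}$. An answer cannot be within $\Delta$ of two points that are more than $2\Delta$ apart, so
\[
\calW(s,\Delta)\subset\calE_\rme\cup\bigcup_{j\in[n]}\calA_j.
\]
It suffices to show that $\bbP_C\{\calA_j\}\le1/(nK)$ for each $j$. If $E=F$, then $\bbP_C(z)\le\ell_C(z)\le e^s\ell_j(z)$ on $\calA_j$. By \eqref{eq:shtarkov} and \eqref{eq:valid},
\[
\bbP_C\{\calA_j\}\le e^s\sum_{z\in\calE_j}\ell_j(z)\le\frac Kn\,e^{s-\tau}=\frac1{nK}.
\]
If $E=G$, then $\calA_j$ is empty. Indeed, for $z\in\calA_j$ we would have $\calT_j(z)\subset\bar\calE_j$. By \eqref{eq:class}, some $\bbQ\in\calM_j$ would then satisfy $\bbQ\{\bar\calE_j\}\ge K^{-1}e^{-s}=Ke^{-\tau}$, contrary to \eqref{eq:robust}.\hfill$\square$

\subsection{Proof of Lemma \ref{lem:limits}}\label{app:limits}
We treat $j\le C$. The case $j\ge C$ is its mirror image: reversing time exchanges $P_1$ with $P_2$, $\alpha$ with $1-\alpha$, and $u$ with $v$. An empty block causes no difficulty, since $g(0,\cdot)=0$.

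Put $d=C-j$, $A=\nu_{-N,j}$, $V=\nu_{j,C}$ and $B=\nu_{C,n+N}$. We have $L_j^F=L_C^F+\log(\ell_C/\ell_j)$, and $0\le L_C^F\le2\log K$ on $\calB_C$. So \eqref{eq:ell} gives
\begin{align}
L_j^F&=[h(B+V)-h(B)]-[h(A+V)-h(A)]+O(\log n)\label{eq:increments}\\
&=g(V,B)-g(A,V)+O(\log n).\nonumber
\end{align}

(a) By \eqref{eq:typical}, every count vector is within $o(n)$ of its mean. In particular,
\begin{equation}\label{eq:AVB}
A/n\to(r+\beta)P_1,\qquad V/n\to(\alpha-\beta)P_1,\qquad B/n\to(1-\alpha+r)P_2.
\end{equation}
The function $g$ is continuous, homogeneous, and zero on proportional vectors. Hence $L_j^F/n\to F(\alpha,\beta)$. For the same reasons,
\[
L_j^G/n\to g(rP_1,\beta P_1)+g\big((\alpha-\beta)P_1+(1-\alpha)P_2,\,rP_2\big)=G(\alpha,\beta).
\]

(b) If $\beta<\alpha$, then $\xi=\infty$, and (a) gives $L_j/\tau\to\infty$ because $E(\alpha,\beta)>0$ and $\tau=o(n)$. So assume $\beta=\alpha$, that is, $d=o(n)$.

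\emph{The case $E=F$.} Here $d/n^{1-t}\to\xi>0$, so $d/\log n\to\infty$ and $V/d\to P_1$ by \eqref{eq:typical}. The partial derivatives of $h$ at a positive vector $\mu$ are $\log(|\mu|/\mu(x))$. By \eqref{eq:AVB}, they converge uniformly to $-\log P_2(x)$ on the segment from $B$ to $B+V$, and to $-\log P_1(x)$ on the segment from $A$ to $A+V$. The mean value theorem turns \eqref{eq:increments} into
\[
L_j^F=\sum_xV(x)\Big(\log\frac{P_1(x)}{P_2(x)}+o(1)\Big)+O(\log n)=d\,\big(D(P_1\|P_2)+o(1)\big).
\]
Therefore $L_j^F/\tau\to\xi D(P_1\|P_2)/\lambda=\xi/u(\alpha)$.

\emph{The case $E=G$.} The first term of $L_j^G$ in \eqref{eq:stats} involves only samples from $P_1$. Taking $R=P_1$ in \eqref{eq:g}, and using $D\le\chi_2$ and \eqref{eq:typical}, shows that this term is $O(\log n)=o(\tau)$.

The second term is $g(aP,NQ)$, where $a=n-j\ge d>0$, $P=\nu_{j,n}/a$ and $Q=\nu_{n,n+N}/N$. The mean of $\nu_{j,n}$ is $aP_2+d(P_1-P_2)$. Also $\sqrt{n\log n}=o(d)$, because $d/n^{1-t/2}\to\xi>0$ and $t<1$. Hence \eqref{eq:typical} gives
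\begin{equation}\label{eq:diff}
a(P-Q)=d(P_1-P_2)+O\big(\sqrt{n\log n}\big)=d\,\big(P_1-P_2+o(1)\big).
\end{equation}
Moreover, $d^2/(n\tau)\to\xi^2/\lambda$, so
\begin{equation}\label{eq:kappa}
\kappa_n:=\frac{Nd^2}{2a(a+N)\tau}\longrightarrow\frac{r\xi^2}{2\lambda(1-\alpha)(1-\alpha+r)}\in(0,\infty].
\end{equation}
By \eqref{eq:g}, $g(aP,NQ)=aD(P\|R^*)+ND(Q\|R^*)$, where
\[
P-R^*=\frac N{a+N}(P-Q),\qquad Q-R^*=\frac a{a+N}(Q-P).
\]
If $\alpha<1$, then $P$, $Q$ and $R^*$ all tend to $P_2$, which has full support. A second-order Taylor expansion of the two relative entropies, followed by \eqref{eq:diff} and \eqref{eq:kappa}, gives
\[
\frac{g(aP,NQ)}\tau\sim\frac{aN}{2(a+N)\tau}\sum_x\frac{(P(x)-Q(x))^2}{P_2(x)}\sim\kappa_n\,\chi_2(P_1\|P_2)\longrightarrow\frac{\xi^2}{u(\alpha)^2}.
\]
If $\alpha=1$, then $u(\alpha)=0$ and $\kappa_n\to\infty$. Pinsker's inequality and \eqref{eq:diff} give
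\[
\frac{g(aP,NQ)}\tau\ge\frac{aN}{2(a+N)\tau}\|P-Q\|_1^2\sim\kappa_n\|P_1-P_2\|_1^2\longrightarrow\infty,
\]
which is the stated limit.\hfill$\square$

\begin{thebibliography}{99}

\bibitem{HZT} H.~He, Q.~Zhang, and V.~Y.~F. Tan, ``Optimal change-point detection with training sequences in the large and moderate deviations regimes,'' \emph{IEEE Trans. Inf. Theory}, vol.~67, no.~10, 2021. Statements and numbering refer to arXiv:2003.06511.

\bibitem{Hinkley} D.~V. Hinkley, ``Inference about the change-point in a sequence of random variables,'' \emph{Biometrika}, vol.~57, pp.~1--17, 1970.

\bibitem{Siegmund} D.~Siegmund, ``Confidence sets in change-point problems,'' \emph{Int. Statist. Rev.}, vol.~56, pp.~31--48, 1988.

\bibitem{PS} A.~Puhalskii and V.~Spokoiny, ``On large-deviation efficiency in statistical inference,'' \emph{Bernoulli}, vol.~4, pp.~203--272, 1998.

\bibitem{Yadav} A.~K. Yadav, C.~Cadir, Y.~Y. Shkel, and M.~Gastpar, ``Locally private parametric methods for change-point detection,'' arXiv:2602.13619, 2026.

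\bibitem{Worsley} K.~J. Worsley, ``Confidence regions and tests for a change-point in a sequence of exponential family random variables,'' \emph{Biometrika}, vol.~73, pp.~91--104, 1986.

\bibitem{CHH} C.~Cunen, G.~Hermansen, and N.~L. Hjort, ``Confidence distributions for change-points and regime shifts,'' \emph{J. Statist. Plann. Inference}, vol.~195, pp.~14--34, 2018.

\bibitem{HR1} R.~Hore and A.~Ramdas, ``Conformal changepoint localization,'' arXiv:2602.06267, 2026.

\bibitem{HR2} R.~Hore and A.~Ramdas, ``Changepoint localization via nested exchangeability tests: From point estimates to confidence intervals,'' arXiv:2611.07399, 2026.

\bibitem{Shtarkov} Y.~M. Shtarkov, ``Universal sequential coding of single messages,'' \emph{Probl. Inf. Transm.}, vol.~23, no.~3, 1987.

\bibitem{WRB} L.~Wasserman, A.~Ramdas, and S.~Balakrishnan, ``Universal inference,'' \emph{Proc. Natl. Acad. Sci. USA}, vol.~117, no.~29, 2020.

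\bibitem{Vovk} V.~Vovk, ``Testing exchangeability in the batch mode with e-values and Markov alternatives,'' arXiv:2305.05284, 2023.

\bibitem{EK} B.~Eichinger and C.~Kirch, ``A MOSUM procedure for the estimation of multiple random change points,'' \emph{Bernoulli}, vol.~24, pp.~526--564, 2018.

\bibitem{Hoeffding65} W.~Hoeffding, ``Asymptotically optimal tests for multinomial distributions,'' \emph{Ann. Math. Statist.}, vol.~36, pp.~369--401, 1965.

\bibitem{Gutman} M.~Gutman, ``Asymptotically optimal classification for multiple tests with empirically observed statistics,'' \emph{IEEE Trans. Inf. Theory}, vol.~35, pp.~401--408, 1989.

\bibitem{CK} I.~Csisz\'ar and J.~K\"orner, \emph{Information Theory: Coding Theorems for Discrete Memoryless Systems}, 2nd~ed. Cambridge University Press, 2011.

\bibitem{Hoeffding63} W.~Hoeffding, ``Probability inequalities for sums of bounded random variables,'' \emph{J. Amer. Statist. Assoc.}, vol.~58, pp.~13--30, 1963.

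\end{thebibliography}

\end{document}
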